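\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rp}{\mathbb{R}_+^\infty}

\begin{document}

\title{Surjectivity in Fr\'echet Spaces\\ through Maximal Lipschitz Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ivanov and Zlateva on surjectivity of multi-valued maps between Fr\'echet spaces, in which all seminorms are estimated at once.

We take a maximal Lipschitz curve in the graph of the map, defined on a subset of $[0,1]$. By completeness the curve has a last point, and by the differential assumption this point is reached at time $1$.

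The proof needs no auxiliary Banach space, no change of metric and no variational principle. The accompanying results on regularity and on single-valued maps follow in a few lines each.
\end{abstract}

\section{Introduction}

Theorems of Nash--Moser type solve a nonlinear equation in a Fr\'echet space, provided that the linearized equations can be solved with suitable estimates. The classical proofs use Newton's method; see \cite{hamilton}.

Ekeland \cite{ekeland} showed that, as far as existence of solutions is concerned, G\^ateaux differentiability can suffice. His approach was extended to multi-valued maps in \cite{ngth}.

Ivanov and Zlateva \cite{iz} obtained a surjectivity theorem for multi-valued maps that controls every seminorm of the solution. It is Theorem~\ref{thm:main} below. Their proof builds a Banach space from the prescribed bounds, changes the metric of the target space by the Hahn--Banach Theorem, and applies their Long Orbit or Empty Value (LOEV) Principle \cite{loev}. The resulting orbit must then be estimated and stopped at the right moment.

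Simpler arguments are known in special cases. In \cite{iz-simple} the same authors treat continuous single-valued maps by continuation in a real parameter, which relies on compactness of closed bounded sets. The works \cite{cfr,iqz} also concern spaces with this property. In \cite{iz-inverse} compactness is removed for single-valued maps, but the auxiliary Banach spaces and the LOEV Principle return. We know of no proof of the full theorem other than the original one.

Here we prove the full theorem directly from Zorn's Lemma and completeness. The argument is Proposition~\ref{prop:curve}.

The simplification comes from keeping time as a coordinate and imposing a Lipschitz condition on every pair of points of an approximate solution. This condition survives unions of chains, limits and forward steps. No lengths have to be summed, so there is no need for a norm on the domain or a special metric on the target.

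The ingredients are not new. The admissible step is essentially that of \cite{iz}, and following a segment with error at most $\eps t$ at time $t$ is the idea of \cite{iz-simple}, our closest predecessor. Combining maximality with completeness goes back to Bishop and Phelps \cite{bp}; see also the ordering principle of Brezis and Browder \cite{bb} and the transfinite constructions of Altman \cite{altman}. Maximal approximate solutions are a standard device in viability theory \cite{cnv}. Our contribution is the observation that this device alone proves the theorem of \cite{iz}. No result from these works is used in the proofs.

Section~\ref{sec:statements} contains the statements and Section~\ref{sec:prelim} a few elementary facts. The curve is constructed in Section~\ref{sec:curve}, and the results are deduced in Section~\ref{sec:proofs}.

\section{Statements of the Main Results}\label{sec:statements}

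We keep the setting of \cite{iz}, whose results are quoted with the numbering of the arXiv version. A \emph{Fr\'echet space} $(X,\|\cdot\|_n)$ is a vector space with a separating sequence of seminorms, complete in the metric
\[
\rho_X(x,x'):=\max_{n\ge0}\frac{2^{-n}\|x-x'\|_n}{1+\|x-x'\|_n}.
\]
Closed balls are written $B_X(x;r)$. Let $\Rp$ be the set of sequences $\s=(s_n)_{n\ge0}$ of non-negative numbers, and put
\[
\Pi_\s(X):=\{x\in X:\ \|x\|_n\le s_n\text{ for all }n\ge0\}.
\]
Throughout, $(X,\|\cdot\|_n)$ and $(Y,|\cdot|_n)$ are Fr\'echet spaces. The graph of $F:X\rightrightarrows Y$ is denoted by $\Gr F$, and the distance to the empty set is $+\infty$. For $y\in Y$ and $C\subset Y$ we write $[y,y+C]:=\{y+tv:\ t\in[0,1],\ v\in C\}$.

The following derivative, taken from \cite{iz}, is a version of the contingent variation of Frankowska \cite{frankowska}.

\begin{dfn}\label{def:D}
For $(x,y)\in\Gr F$ and $A\subset X$, the set $D'F(x,y)(A)$ consists of all $v\in Y$ with
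\[
\liminf_{h\downarrow0}\frac{\dist\bigl(y+hv,\,F(x+hA)\bigr)}{h}=0,
\]
the distance being taken in $\rho_Y$.
\end{dfn}

The main theorem and its corollary are \cite[Theorem~2 and Corollary~3]{iz}.

\begin{thm}\label{thm:main}
Let $F:X\rightrightarrows Y$ have closed graph, let $U\subset X$ and $V\subset Y$ be open, and let $\s\in\Rp$ and $C\subset Y$ satisfy
\[
C\subset D'F(x,y)(\Pi_\s(X))\quad\text{for all }(x,y)\in\Gr F\cap(U\times V).
\]
If $(x_0,y_0)\in\Gr F$, $x_0+\Pi_\s(X)\subset U$ and $[y_0,y_0+C]\subset V$, then
\[
y_0+C\subset\cl F(x_0+\Pi_\s(X)).
\]
\end{thm}

\begin{cor}\label{cor:compact}
If in Theorem~\ref{thm:main} the set $\Pi_\s(X)$ is compact, then $y_0+C\subset F(x_0+\Pi_\s(X))$.
\end{cor}

We turn to the regularity properties introduced in \cite{iz}.

\begin{dfn}
Let $U\subset X$ and $V\subset Y$ be open and let $\kappa>0$. The map $F$ is \emph{weakly $\Pi$-surjective on $(U,V)$ with constant $\kappa$} if
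\[
(y+\kappa\Pi_\s(Y))\cap V\subset\cl F(x+\Pi_\s(X))
\]
for all $(x,y)\in\Gr F\cap(U\times V)$ and all $\s\in\Rp$ with $x+\Pi_\s(X)\subset U$. If this holds without the closure, the word ``weakly'' is dropped.
\end{dfn}

The next two statements are \cite[Theorems~6 and~7]{iz}.

\begin{thm}\label{thm:open}
Let $F:X\rightrightarrows Y$ have closed graph and be weakly $\Pi$-surjective on $(U,V)$ with constant $\kappa$. If $0<\theta<\min\{1,\kappa\}$, then
\[
B_Y(y_0;\theta r)\cap V\subset F(B_X(x_0;r))
\]
for all $(x_0,y_0)\in\Gr F\cap(U\times V)$ and $0<r<\dist(x_0,X\setminus U)$.
\end{thm}

\begin{thm}\label{thm:pi}
Let $F:X\rightrightarrows Y$ have closed graph, let $U\subset X$ be open, let $V\subset Y$ be open and convex, and let $\kappa>0$. Suppose that
\[
\kappa\Pi_\s(Y)\subset D'F(x,y)(\Pi_\s(X))
\]
for all $(x,y)\in\Gr F\cap(U\times V)$ and $\s\in\Rp$. Then $F$ is weakly $\Pi$-surjective on $(U,V)$ with constant $\kappa$. It is $\Pi$-surjective with the same constant when all the sets $\Pi_\s(X)$ are compact.
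\end{thm}

Finally, consider a single-valued map $f:X\to Y$. Its directional derivative is
\[
f'(x;u):=\lim_{h\downarrow0}\frac{f(x+hu)-f(x)}{h}.
\]
The following result was given a separate proof in \cite[Section~3]{iz-inverse}. We deduce it from Theorem~\ref{thm:main}.

\begin{cor}\label{cor:dir}
Let $f:X\to Y$ be continuous, let $U\subset X$ be open, and let $\s\in\Rp$ and $v\in Y$. Suppose that for each $x\in U$ there is $u\in\Pi_\s(X)$ with $f'(x;u)=v$. If $x_0+\Pi_\s(X)\subset U$, then $f(x_0)+v\in\cl f(x_0+\Pi_\s(X))$.
\end{cor}

A space is \emph{compactly graded} if it is the intersection of Banach spaces $(X_n,\|\cdot\|_n)$, $n\ge0$, with compact inclusions $X_{n+1}\subset X_n$.

\begin{thm}\label{thm:function}
Let $X$ be compactly graded and let $f:X\to Y$ be continuous, with $f(0)=0$. Let $c_n>0$ and let $d\ge0$ be an integer. Suppose that for all $x\in X$ and $v\in Y$ there is $u\in X$ with
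\[
f'(x;u)=v,\qquad \|u\|_n\le c_n|v|_{n+d}\quad\text{for all }n\ge0.
\]
Then every $y\in Y$ equals $f(x)$ for some $x\in X$ with $\|x\|_n\le c_n|y|_{n+d}$ for all $n\ge0$.
\end{thm}

This is essentially the form given in \cite{iz-simple}. It contains \cite[Theorem~8]{iz}, where $c_n$ does not depend on $n$, $Y$ is also compactly graded, and $f$ is strongly G\^ateaux differentiable.

\section{Preliminaries}\label{sec:prelim}

The metric of a Fr\'echet space is shift-invariant. A sequence is convergent, or Cauchy, in this metric exactly when it is so in each seminorm. Nothing else from this section is needed for Theorem~\ref{thm:main}.

Strong G\^ateaux differentiability in \cite{iz} requires that the remainder $w_h:=f(x+hu)-f(x)-hf'(x)u$ satisfy $\rho_Y(0,w_h)=o(h)$ as $h\downarrow0$. This gives $|w_h|_n=o(h)$ for each $n$, so $f'(x;u)=f'(x)u$. This justifies the comparison made after Theorem~\ref{thm:function}.

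\begin{lem}\label{lem:compact}
A compactly graded space $X=\bigcap_n X_n$ is a Fr\'echet space, and each $\Pi_\s(X)$ is compact.
\end{lem}

\begin{proof}
If a sequence converges in every $X_n$, then the limits coincide because the inclusions are continuous, so the sequence converges in $X$. Hence $X$ is complete. A sequence in $\Pi_\s(X)$ is bounded in every $X_{n+1}$, so a diagonal subsequence converges in every $X_n$. The bounds $\|\cdot\|_n\le s_n$ pass to the limit.
\end{proof}

\section{Maximal Lipschitz Curves}\label{sec:curve}

\begin{prop}\label{prop:curve}
Let $F:X\rightrightarrows Y$ have closed graph, and let $(x_0,y_0)\in\Gr F$, $\s\in\Rp$, $v\in Y$ and $\eps>0$. Suppose that $v\in D'F(x,y)(\Pi_\s(X))$ whenever $(x,y)\in\Gr F$, $x\in x_0+\Pi_\s(X)$ and $\dist(y,[y_0,y_0+v])\le\eps$. Then
\[
\dist\bigl(y_0+v,\,F(x_0+\Pi_\s(X))\bigr)\le\eps.
\]
\end{prop}

\begin{proof}
Call a set $\Gamma\subset[0,1]\times\Gr F$ a \emph{curve} if it contains $(0,x_0,y_0)$ and any two of its points $(t,x,y)$ and $(t',x',y')$ satisfy
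\begin{equation}\label{eq:lip}
\begin{aligned}
\|x-x'\|_n&\le s_n|t-t'|\quad\text{for all }n\ge0,\\
\rho_Y(y-tv,\,y'-t'v)&\le\eps|t-t'|.
\end{aligned}
\end{equation}
The times $t$ that occur in $\Gamma$ need not fill an interval. The singleton $\{(0,x_0,y_0)\}$ is a curve, and so is the union of a non-empty chain of curves. By Zorn's Lemma there is a curve $\Gamma$ that is maximal under inclusion. Let $\tau$ be the supremum of its times.

\smallskip
\emph{Step 1: $\Gamma$ has a point at time $\tau$.} Take $(t_k,x_k,y_k)\in\Gamma$, $k\ge1$, with $t_k\to\tau$. By \eqref{eq:lip} the sequences $(x_k)$ and $(y_k-t_kv)$ are Cauchy. Hence $(x_k,y_k)$ converges to some $(\bar x,\bar y)$, which lies in the closed set $\Gr F$. The inequalities \eqref{eq:lip} pass to the limit, so $\Gamma\cup\{(\tau,\bar x,\bar y)\}$ is a curve. By maximality, $(\tau,\bar x,\bar y)\in\Gamma$. Comparing this point with $(0,x_0,y_0)$ in \eqref{eq:lip}, we get
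\begin{equation}\label{eq:end}
\bar x\in x_0+\Pi_\s(X),\qquad \rho_Y(\bar y,\,y_0+\tau v)\le\eps.
\end{equation}

\emph{Step 2: $\tau=1$.} Suppose that $\tau<1$. By \eqref{eq:end} the assumption applies at $(\bar x,\bar y)$. So there are $h\in(0,1-\tau]$ and $(x',y')\in\Gr F$ with
\[
x'\in\bar x+h\Pi_\s(X),\qquad \rho_Y(y',\,\bar y+hv)\le\eps h.
\]
This says that \eqref{eq:lip} holds between $(\tau+h,x',y')$ and $(\tau,\bar x,\bar y)$. Every time $t$ of $\Gamma$ is at most $\tau$, so $|\tau+h-t|=h+|\tau-t|$. The triangle inequality therefore gives \eqref{eq:lip} between $(\tau+h,x',y')$ and every point of $\Gamma$. Adding this new point to $\Gamma$ contradicts maximality.

\smallskip
Since $\bar y\in F(\bar x)$, the claim is \eqref{eq:end} with $\tau=1$.
\end{proof}

\begin{rem}
Zorn's Lemma can be replaced by an ordinary induction, as in \cite{bb}. For points $P=(t,x,y)$ and $P'=(t',x',y')$ of $[0,1]\times\Gr F$, write $P\preceq P'$ if $t\le t'$ and \eqref{eq:lip} holds. This relation is reflexive, transitive and closed. Start from $P_0=(0,x_0,y_0)$ and choose $P_{k+1}\succeq P_k$ whose time $t_{k+1}$ is within $2^{-k}$ of the supremum of the times of all $P\succeq P_k$. As in Step~1, the points $P_k$ converge to some $\bar P=(\tau,\bar x,\bar y)$. Then $\bar P\succeq P_k$ for all $k$, and \eqref{eq:end} holds. If $\tau<1$, the point $P'=(\tau+h,x',y')$ of Step~2 satisfies $P'\succeq\bar P\succeq P_k$. Thus $\tau+h\le t_{k+1}+2^{-k}\to\tau$, which is impossible.
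\end{rem}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v\in C$. The segment $[y_0,y_0+v]$ is a compact subset of the open set $V$. So, for all small $\eps>0$, every point at distance at most $\eps$ from it lies in $V$. Since also $x_0+\Pi_\s(X)\subset U$, Proposition~\ref{prop:curve} applies for all such $\eps$. Hence $y_0+v\in\cl F(x_0+\Pi_\s(X))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
Let $v\in C$. Theorem~\ref{thm:main} gives $x_k\in x_0+\Pi_\s(X)$ and $y_k\in F(x_k)$ with $y_k\to y_0+v$. A subsequence of $(x_k)$ converges to some $x\in x_0+\Pi_\s(X)$, and $y_0+v\in F(x)$ because the graph is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
Let $(x,y)\in\Gr F\cap(U\times V)$ and $x+\Pi_\s(X)\subset U$. Take $v\in\kappa\Pi_\s(Y)$ with $y+v\in V$. By convexity, $[y,y+v]\subset V$. Apply Theorem~\ref{thm:main} with $C=\{v\}$, or Corollary~\ref{cor:compact} in the compact case.
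\end{proof}

For Theorem~\ref{thm:open}, the proof in \cite{iz} uses Ekeland's Variational Principle. We keep its choice of $\s$, and use instead the geometric series from the classical proof of the Open Mapping Theorem.

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Put $\alpha:=\min\{1,\kappa\}$ and $q:=1-\theta/\alpha\in(0,1)$. Note that $B_X(x_0;r)\subset U$. Fix $\xi\in B_Y(y_0;\theta r)\cap V$. We construct points $(x_k,y_k)\in\Gr F\cap(U\times V)$ with
\begin{equation}\label{eq:iter}
\rho_X(x_k,x_0)\le(1-q^k)r,\qquad \rho_Y(y_k,\xi)\le q^k\theta r.
\end{equation}
For $k=0$ these inequalities hold. Given $(x_k,y_k)$, set $s_n:=|\xi-y_k|_n/\kappa$, so that $\xi\in y_k+\kappa\Pi_\s(Y)$. The function $g(t)=t/(1+t)$ is increasing on $[0,\infty)$, and $g(t/\kappa)\le g(t/\alpha)\le g(t)/\alpha$. Therefore
\begin{equation}\label{eq:step}
\rho_X(0,u)\le\alpha^{-1}\rho_Y(y_k,\xi)\le q^k(1-q)r\quad\text{for all }u\in\Pi_\s(X).
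\end{equation}
In particular, $x_k+\Pi_\s(X)\subset B_X(x_0;(1-q^{k+1})r)\subset U$. Weak $\Pi$-surjectivity now gives $x_{k+1}\in x_k+\Pi_\s(X)$ and $y_{k+1}\in F(x_{k+1})$, with $y_{k+1}$ so close to $\xi$ that $y_{k+1}\in V$ and \eqref{eq:iter} holds for $k+1$.

By \eqref{eq:step} the sequence $(x_k)$ is Cauchy. By \eqref{eq:iter} its limit $x$ lies in $B_X(x_0;r)$, and $y_k\to\xi$. The graph is closed, so $\xi\in F(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dir}]
Fix $N$ and put $p:=\max_{n\le N}|\cdot|_n$. Let $Z$ be the Banach space obtained by completing $Y/\ker p$ in the norm induced by $p$, and let $\pi:Y\to Z$ be the canonical map. Regard $Z$ as a Fr\'echet space with all seminorms equal to its norm. The map $G:=\pi\circ f$ is continuous, so its graph is closed. If $f'(x;u)=v$, then
\[
\rho_Z\bigl(G(x+hu),\,G(x)+h\pi v\bigr)\le p\bigl(f(x+hu)-f(x)-hv\bigr)=o(h).
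\]
Thus $\pi v\in D'G(x,G(x))(\Pi_\s(X))$ for all $x\in U$. Theorem~\ref{thm:main}, with $V=Z$ and $C=\{\pi v\}$, yields
\[
\inf\bigl\{p\bigl(f(x)-f(x_0)-v\bigr):\ x\in x_0+\Pi_\s(X)\bigr\}=0.
\]
As $N$ is arbitrary, $f(x_0)+v\in\cl f(x_0+\Pi_\s(X))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:function}]
Given $y\in Y$, put $s_n:=c_n|y|_{n+d}$. Corollary~\ref{cor:dir}, with $U=X$, $x_0=0$ and $v=y$, shows that $y\in\cl f(\Pi_\s(X))$. By Lemma~\ref{lem:compact} and the continuity of $f$, the set $f(\Pi_\s(X))$ is compact. Hence it contains $y$.
\end{proof}

\section{Conclusions}

The surjectivity theorem of \cite{iz} comes down to two facts about a maximal Lipschitz curve in the graph: it has a last point, and it cannot stop before time $1$.

The same construction covers the single-valued results of \cite{iz-simple} and \cite[Section~3]{iz-inverse} stated above.

It does not settle the question, raised in \cite{iz}, whether weak $\Pi$-surjectivity implies $\Pi$-surjectivity.

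\end{document}
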